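\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\ee{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loc}{loc}

\title[The sharp cone condition for the $p$-Laplace equation]{The sharp cone condition for non-classical solutions of the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Tione proved that very weak solutions of the $p$-Laplace equation have finite energy if their gradient stays close to an orthant, and constructed, for $p\neq2$, solutions of infinite energy whose gradient stays close to a line. We locate the transition between these two results. Given any two directions at an obtuse angle, we construct a solution of nowhere finite energy whose gradient points only in these two directions. In the plane we also determine by how much the orthant can be enlarged: for slowly decreasing $\omega$, the bounds $\partial_iu\ge-\omega(|Du|)|Du|$ force finite energy if and only if $\int^\infty\omega(t)^{\bar p}(\log t)^{1-\bar p}\,dt/t<\infty$, where $\bar p=\min\{p,p'\}$. For $p<2$ this criterion holds in every dimension.
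\end{abstract}

\maketitle

\noindent\textbf{Keywords:} very weak solutions, $p$-Laplace, convex integration, Lipschitz truncation.

\medskip\noindent{\sc MSC (2020): 35D30, 35J60, 35J70, 35J92.}

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$ and $p\in(1,\infty)$. The $p$-Laplace equation
\begin{equation}\label{plap}
\dv(|Du|^{p-2}Du)=0\qquad\text{in }\Omega
\end{equation}
makes sense in distributions as soon as $u\in W^{1,p_0}_{\loc}(\Omega)$, where $p_0\doteq\max\{1,p-1\}$. Solutions in this class are called \emph{very weak}. We call them \emph{classical} if they belong to $W^{1,p}_{\loc}(\Omega)$, in which case the usual $C^{1,\alpha}$ theory applies. T. Iwaniec and C. Sbordone \cite{IS} and J. L. Lewis \cite{Le} showed that solutions in $W^{1,r}$ are classical if $r$ is close to $p$, and it was conjectured in \cite{IS} that any $r>p_0$ is enough.

M. Colombo and R. Tione \cite{CT} obtained two complementary results. By \cite[Theorem 1.1]{CT}, a very weak solution is classical if, up to reflections of the coordinates,
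\begin{equation}\label{orthant}
\partial_iu\ge-L\quad\text{a.e. in }\Omega,\qquad i=1,\dots,n,
\end{equation}
for some constant $L$; see \cite{GRS} for related compensation phenomena in cones. On the other hand, \cite[Theorem 1.2]{CT} disproves the conjecture: for every $p\ne2$ there is a continuous planar solution in $W^{1,p_0+\eps}$, affine on the boundary, with $\frac34\le\partial_2u\le\frac54$ and with infinite energy on every open set. A shorter construction is given in \cite[Appendix A]{KMSX}, and similar laminates are used in \cite{Sk} to disprove Calder\'on--Zygmund estimates for small exponents. On the positive side, S. Schiffer \cite{Sf} relaxed \eqref{orthant} to $(\partial_iu)_-\in L^{p-\eps}$ for solutions in $W_0^{1,r}$, $r>p_0$, of Dirichlet problems in convex domains.

Under \eqref{orthant}, large values of $Du$ asymptotically form angles of at most $\pi/2$, whereas the counterexample of \cite{CT} relies on large values forming the angle $\pi$. To our knowledge, nothing was known about the angles in between. The purpose of this paper is to close this gap.

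Our first main result weakens \eqref{orthant}. Throughout the paper $p\neq2$, $p'\doteq\frac p{p-1}$, $\bar p\doteq\min\{p,p'\}$, and $\omega:[0,\infty)\to(0,1]$ is non-increasing. The relevant condition on $\omega$ is
\begin{equation}\label{test}
\int_2^\infty\frac{\omega(t)^{\bar p}}{(\log t)^{\bar p-1}}\,\frac{dt}t<\infty.
\end{equation}
If $\omega(t)=(\log t)^{-\lambda}$ for large $t$, this means $\lambda>|p-2|/p$. In comparison, \eqref{orthant} corresponds to $\omega(t)\sim1/t$.

\begin{theorem}\label{treg}
Let $\Sigma\subset\R^n$ be a set such that, for every $t>0$,
\begin{equation}\label{pair}
\xi\cdot\zeta\ge-\omega(t)|\xi||\zeta|\qquad\text{for all }\xi,\zeta\in\Sigma\text{ with }|\xi|,|\zeta|\ge t,
\end{equation}
and let $u$ be a very weak solution of \eqref{plap} with $Du\in\Sigma$ a.e. If $n=2$ or $p<2$, then $u$ is classical in each of the following cases:
\begin{itemize}
\item[(a)] $\omega$ satisfies \eqref{test};
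\item[(b)] $\omega\equiv\kappa$ and $u\in W^{1,r}_{\loc}(\Omega)$ with $r=p_0+C\kappa^{p/|p-2|}$, for a suitable $C=C(n,p)$.
\end{itemize}
If $n\ge3$ and $p>2$, the same holds with $\int_2^\infty\omega(t)\,dt/t<\infty$ in {\rm(a)} and $r=p_0+C\kappa$ in {\rm(b)}.
\end{theorem}

Our second main result strengthens the counterexample of \cite{CT}: every obtuse angle suffices, and only two directions are needed. For $\kappa\in(0,1)$ set
\begin{equation}\label{defr}
\gamma\doteq\max_{z\in\R}\frac{\kappa\cosh((p-2)z)-1}{\cosh(pz)+1},\qquad r(p,\kappa)\doteq\frac p2+\sqrt{\frac{p^2}4-\frac{p-1}{1+\gamma}}.
\end{equation}
Since $0<|p-2|<p$, the maximum is attained and positive. Hence $p_0<r(p,\kappa)<p$.

\begin{theorem}\label{trays}
Let $\Omega\subset\R^2$ be open and bounded, and let $\ee_1,\ee_2$ be unit vectors with $\ee_1\cdot\ee_2=-\kappa\in(-1,0)$. There is a very weak solution $u\in C(\overline\Omega)$ of \eqref{plap}, affine on $\partial\Omega$, such that $Du$ belongs to the weak Lebesgue space $L^{r(p,\kappa),\infty}(\Omega)$,
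\[
Du\in\{t\ee_1:t\ge0\}\cup\{t\ee_2:t\ge0\}\qquad\text{a.e. in }\Omega,
\]
and
\begin{equation}\label{nowhere}
\int_B|Du|^p\,dx=+\infty\qquad\text{for every ball }B\subset\Omega.
\end{equation}
\end{theorem}

Our third main result shows that \eqref{test} is optimal, even if only one of the bounds in \eqref{orthant} is relaxed.

\begin{theorem}\label{tborder}
Let $\Omega\subset\R^2$ be open and bounded. Assume that \eqref{test} fails and that, for some $c_0\in(0,1)$,
\begin{equation}\label{slow}
\omega(t^2)\ge c_0\,\omega(t)\qquad\text{for all }t\ge0.
\end{equation}
Then there is a very weak solution $u\in W^{1,p_0}(\Omega)\cap C(\overline\Omega)$ of \eqref{plap}, affine on $\partial\Omega$, which satisfies \eqref{nowhere} and
\[
\partial_1u\ge-\omega(|Du|)|Du|,\qquad\partial_2u\ge0\qquad\text{a.e. in }\Omega.
\]
\end{theorem}

Together, these theorems give the following characterizations. For a closed cone $\Gamma\neq\{0\}$ in $\R^n$, not necessarily convex, let $\kappa_\Gamma\doteq\max\{-\xi\cdot\zeta:\xi,\zeta\in\Gamma,\ |\xi|=|\zeta|=1\}$. Let $r_\Gamma$ be the infimum of the exponents $r\ge p_0$ for which all solutions $u\in W^{1,r}_{\loc}$ with $Du\in\Gamma$ are classical.

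\begin{corollary}\label{cor}
Let $\Omega\subset\R^n$ be a ball.
\begin{itemize}
\item[(i)] All very weak solutions with $\dist(Du,\Gamma)\in L^\infty(\Omega)$ are classical if and only if $\kappa_\Gamma\le0$.
\item[(ii)] Let $n=2$ or $p<2$, and assume \eqref{slow}. All very weak solutions with $\partial_iu\ge-\omega(|Du|)|Du|$ for $i=1,\dots,n$ are classical if and only if \eqref{test} holds.
\item[(iii)] Let $n=2$ or $p<2$, and $0<\kappa_\Gamma<1$. Then, for some $C=C(n,p)$,
\[
C^{-1}\kappa_\Gamma^{p/|p-2|}\le r(p,\kappa_\Gamma)-p_0\le r_\Gamma-p_0\le C\kappa_\Gamma^{p/|p-2|}.
\]
\end{itemize}
\end{corollary}

Two questions are not settled here. We do not know whether $r_\Gamma=r(p,\kappa_\Gamma)$ for planar sectors, nor whether (ii) and the upper bound in (iii) hold when $n\ge3$ and $p>2$.

Theorem \ref{treg} is proved in Section \ref{sec:reg}. The remaining sections contain the constructions, and their plan is described in Section \ref{sec:out}. From now on $q\doteq p-1$ and $A(\xi)\doteq|\xi|^{p-2}\xi$.

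\section{Which cones force a very weak solution to be classical?}\label{sec:reg}

As in \cite{Le}, we test the equation with Lipschitz truncations of $u$. We use the $L^2$-projection of $u$ onto the functions whose derivative in one direction is at most $s$. Projections onto compact convex gradient constraints appear as truncations in \cite{AAB}. For a half-space, the projection is given on each line by the concave envelope formula of isotonic regression \cite{BBBB}. What we need is that the full gradient of this truncation is an exact average of $Du$, so that the truncated gradients form a martingale.

Write $x=(t,y)\in\R\times\R^{n-1}$, $Q\doteq(-3,3)^n$ and $Q'\doteq(-2,2)^n$. The \emph{intervals} of an open set $O\subset Q$ are the connected components of its intersections with the lines $\{y=\text{const}\}$. For $f\in L^1(Q)$, we denote by $\mathsf E_Of$ the function which equals $f$ outside $O$, and equals the mean value of $f$ on each interval of $O$.

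\begin{lemma}\label{trunc}
Let $\Lambda,L>0$ and let $u\in W^{1,1}(Q)\cap L^\infty(Q)$ satisfy
\begin{equation}\label{pointed}
|Du|\le\Lambda(\partial_tu+L)\quad\text{a.e.}
\end{equation}
For $s>\max\{L,2\|u\|_\infty\}$ there are open sets $O_s\subset Q$, non-increasing in $s$, and Lipschitz functions $u_s$ on $Q'$ such that $|u_s|\le\|u\|_\infty$ and, a.e. in $Q'$,
\[
Du_s=\mathsf E_{O_s}Du,\qquad\mathsf E_{O_s}|Du|\le2\Lambda s,\qquad\partial_tu_s=s\ \text{ in }O_s.
\]
\end{lemma}

\begin{proof}
Let $U(t,y)\doteq\int_0^tu(\tau,y)\,d\tau$. By \eqref{pointed}, $|D_yU|\le\Lambda(2\|u\|_\infty+3L)$, so we may take $U$ Lipschitz on $\overline Q$. Define
\begin{equation}\label{env}
U_s(t,y)\doteq\max\Big\{\theta U(a,y)+(1-\theta)U(b,y)-\frac s2\theta(1-\theta)(b-a)^2\Big\},
\end{equation}
where $a,b\in[-3,3]$, $\theta\in[0,1]$ and $t=\theta a+(1-\theta)b$. In other words, $U_s-st^2/2$ is the concave envelope in $t$ of $g\doteq U-st^2/2$. The function $U_s$ is Lipschitz in $y$ by \eqref{env}, and in $t$ because concave envelopes of Lipschitz functions of one variable are Lipschitz with the same constant. We set $O_s\doteq\{U_s>U\}\cap Q$ and $u_s\doteq\partial_tU_s$. By \eqref{env}, $O_s$ is non-increasing in $s$.

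For a.e. $y$, the function $u(\cdot,y)=\partial_tU(\cdot,y)$ is absolutely continuous, and
\begin{equation}\label{allt}
\partial_{y_j}U(t,y)\text{ exists and equals }\int_0^t\partial_{y_j}u(\tau,y)\,d\tau\quad\text{for every }t\text{ and }j.
\end{equation}
Indeed, on a.e. line parallel to the $y_j$-axis, the map $y_j\mapsto U(\cdot,y)\in C([-3,3])$ is a primitive of the Bochner integrable map given by the integral in \eqref{allt}, and Lebesgue's differentiation theorem applies.

Fix such a $y$. Since $g$ is $C^1$ in $t$, its envelope has derivative $\partial_tg$ at every interior contact point. On an interval $(a,b)$ of $O_s$ the envelope is the chord of $g$, so that $\partial_tg(a)\le\partial_tg(b)$. This gives $s(b-a)\le2\|u\|_\infty$, hence $b-a<1$. In particular, the intervals meeting $Q'$ have their endpoints in $(-3,3)$. Thus in $Q'$ the function $u_s(\cdot,y)$ is obtained from $u(\cdot,y)$ by affine interpolation on the intervals of $O_s$, where it has slope $s$. Therefore $|u_s|\le\|u\|_\infty$ and $\partial_tu_s=\mathsf E_{O_s}\partial_tu$. By concavity, $\partial_tu_s\le s$.

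Suppose now that $U_s$ is differentiable at $(t,y)$ and that $(a,b,\theta)$ is optimal in \eqref{env}. As a function of $y$, the expression in braces touches $U_s(t,\cdot)$ from below, and hence
\[
\partial_{y_j}U_s(t,y)=\theta\,\partial_{y_j}U(a,y)+(1-\theta)\,\partial_{y_j}U(b,y).
\]
So $\partial_{y_j}U_s$ is also obtained from $\partial_{y_j}U$ by affine interpolation on the intervals of $O_s$. Differentiating in $t$ and using \eqref{allt}, we get $\partial_{y_j}u_s=\mathsf E_{O_s}\partial_{y_j}u$ in distributions. Finally, $\mathsf E_{O_s}|Du|\le\Lambda(\partial_tu_s+L)\le2\Lambda s$, and in particular $u_s$ is Lipschitz.
\end{proof}

We will also use the standard duality in the plane. Let $J$ be the rotation by $\pi/2$. If $u$ is a very weak solution in a disc, there is $v\in W^{1,1}_{\loc}$ with
\begin{equation}\label{conj}
Dv=JA(Du).
\end{equation}
Conversely, \eqref{conj} implies \eqref{plap} in any open set. It also gives $|Dv|=|Du|^{q}$ and $|Dv|^{p'-2}Dv=JDu$, so that $v$ is a very weak solution of the $p'$-Laplace equation with $|Dv|^{p'}=|Du|^p$.

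\begin{proof}[Proof of Theorem \ref{treg}]
In case (a) we have $\omega(t)\to0$ as $t\to\infty$. In case (b) we may assume that $\kappa$ is small in terms of $n$ and $p$, since otherwise a large $C$ gives $r\ge p$. We may also assume that $\Sigma$ is unbounded and that $Du\in\Sigma$ everywhere.

\medskip\noindent\fbox{Reduction to Lemma \ref{trunc}.}
Choose $t_0>0$ with $\omega(t_0)\le\frac1{2(n+1)}$, and let $H$ be the closed convex hull of $\{\xi/|\xi|:\xi\in\Sigma,\ |\xi|\ge t_0\}$. By Carath\'eodory's theorem and \eqref{pair}, every $z\in H$ satisfies $|z|^2\ge\frac1{n+1}-\omega(t_0)\ge\frac1{2(n+1)}$. We take as $t$-axis the direction $\ee$ of the point of $H$ closest to the origin. Then \eqref{pointed} holds with $\Lambda=\sqrt{2(n+1)}$ and $L=2t_0$.

It follows that $z\cdot Du\ge-L$ whenever $|z-\ee|\le1/\Lambda$. Thus every mollification $\tilde u$ of $u$ satisfies $\tilde u(x-hz)-Lh\le\tilde u(x)\le\tilde u(x+hz)+Lh$ for small $h>0$. Averaging in $z$, we see that $u$ is locally bounded. After a translation and a dilation which leaves the gradient unchanged, we may assume that $\overline Q\subset\Omega$, and we have to prove that $Du\in L^p((-\frac14,\frac14)^n)$.

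\medskip\noindent\fbox{The energy inequality.}
Fix an integer $k_0\ge1$ such that $s_0\doteq2^{k_0}$ is allowed in Lemma \ref{trunc}. For $k\ge k_0$ set
\[
\xi\doteq Du,\qquad\Omega_k\doteq O_{2^k},\qquad R_k\doteq\Omega_k\setminus\Omega_{k+1},\qquad\xi_k\doteq\mathsf E_{\Omega_k}\xi.
\]
Let $0\le\psi_0\in C_c^\infty((-1,1)^n)$ be equal to $1$ on $[-\frac34,\frac34]^n$, and define
\[
\psi(t,y)\doteq\psi_0\big(t-u_{s_0}(t,y)/s_0,\ y\big)\ \text{ in }Q',\qquad d\mu\doteq\psi\,dx.
\]
Since $|u_{s_0}|<s_0/2$, the Lipschitz function $\psi$ has compact support in $Q'$ and equals $1$ on $(-\frac14,\frac14)^n$. Extended by zero, it is constant on the intervals of $\Omega_{k_0}$, hence on those of every $\Omega_k$. So all the averages $\mathsf E_{\Omega_k}$ preserve integrals with respect to $\mu$. In particular, $M_k\doteq\int_{\Omega_k}|\xi_k|\,d\mu$ satisfies
\begin{equation}\label{mass}
2^k\mu(\Omega_k)\le M_k\le\int_{\Omega_k}|\xi|\,d\mu\le2\Lambda\,2^k\mu(\Omega_k).
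\end{equation}
Consequently $\mu(\Omega_k)\to0$, $M_k\to0$, $M_j\le2\Lambda M_k$ for $j\ge k$, and
\begin{equation}\label{tail}
M_k\le2\int_{\Omega_k\cap\{|\xi|>2^{k-1}\}}|\xi|\,d\mu.
\end{equation}
Let $\mathcal E_k^\pm\doteq\int_{\Omega_k}(\xi_k\cdot A(\xi))_\pm\,d\mu$. Testing \eqref{plap} with $\psi u_{2^k}$ yields
\begin{equation}\label{energy}
\int_{Q\setminus\Omega_k}|\xi|^p\,d\mu+\mathcal E_k^+\le C_0+\mathcal E_k^-,\qquad C_0\doteq\|u\|_{L^\infty(Q)}\int_{Q'}|\xi|^q|D\psi|\,dx.
\end{equation}
It is therefore enough to show that $\mathcal E_k^-$ is bounded. Below, $C$ and $C_1$ depend only on $n$ and $p$, while $C'$ may also depend on $C_0$.

Put $\kappa_k\doteq\omega(2^{k/2})+2^{-k/2}$. If $\zeta\in\Sigma$ and $|\zeta|>2^{k/2}$, then $(\xi\cdot\zeta)_-\le|\zeta|(\omega(2^{k/2})|\xi|+2^{k/2})$ by \eqref{pair}. On an interval $I\subset Q'$ of $\Omega_j$, $j\ge k$, the mean of $|\xi|$ is at least $2^k$, so
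\begin{equation}\label{neg}
\int_I(\xi\cdot\zeta)_-\,dt\le\kappa_k|\zeta|\int_I|\xi|\,dt.
\end{equation}
Define the bad set $\mathcal B_k\doteq\Omega_k\cap\{|\xi|>2^{k/2}\}\cap\{\xi_k\cdot\xi<0\}$. Using \eqref{neg} with $\zeta=\xi(x)$ for $x\in\mathcal B_k$, and $|\xi_k|\le2\Lambda2^k$ elsewhere, we find
\begin{equation}\label{negE}
\mathcal E_k^-\le C2^k\Big(2^{kq/2}\mu(\Omega_k)+\kappa_k\int_{\mathcal B_k}|\xi|^q\,d\mu\Big).
\end{equation}

\medskip\noindent\fbox{The case $p<2$.}
Here $q<1$. We first show that $\mathcal E_k^+$ controls the decrease of $M_k$. The unit vector $\hat\xi_k\doteq\xi_k/|\xi_k|$ is constant on the intervals of $\Omega_k$ and of $\Omega_{k+1}$, so
\[
M_k=\int_{R_k}\hat\xi_k\cdot\xi\,d\mu+\int_{\Omega_{k+1}}\hat\xi_k\cdot\xi_{k+1}\,d\mu\le\int_{R_k}\frac{|\xi|^{1-q}}{|\xi_k|}(\xi_k\cdot A(\xi))_+\,d\mu+M_{k+1}.
\]
On $R_k$ we have $|\xi|\le4\Lambda2^k$ and $|\xi_k|\ge2^k$. Thus \eqref{energy} gives
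\begin{equation}\label{loss}
M_k-M_{k+1}\le C2^{-kq}(C_0+\mathcal E_k^-).
\end{equation}

Next we claim that all the bad sets together carry little mass:
\begin{equation}\label{bad}
\int_{\bigcup_{j\ge k}\mathcal B_j}|\xi|\,d\mu\le C\kappa_kM_k.
\end{equation}
Cover $\R^n$ by $C$ closed cones of angular diameter at most $\pi/3$, and let $\mathcal C$ be one of them. On a fixed line, mark an interval $I$ of $\Omega_j$, $j\ge k$, if it contains a point of $\mathcal B_j$ at which $\xi$ takes a value $\zeta\in\mathcal C$. Then $\int_I\xi\cdot\zeta\,dt<0$, and by \eqref{neg}
\[
\frac{|\zeta|}2\int_{I\cap\{\xi\in\mathcal C\}}|\xi|\,dt\le\int_I(\xi\cdot\zeta)_+\,dt\le\int_I(\xi\cdot\zeta)_-\,dt\le\kappa_k|\zeta|\int_I|\xi|\,dt.
\]
Marked intervals are nested or disjoint, and each lies in a maximal one, which is contained in $\Omega_k$. We divide by $|\zeta|$, multiply by $\psi$, sum over the maximal marked intervals and integrate in $y$. Summing over the cones and using \eqref{mass}, we obtain \eqref{bad}.

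For $j\ge k$ and $l\ge0$, let $b_{j,l}\doteq\int_{\mathcal B_j\cap R_{j+l}}|\xi|\,d\mu$. Since $\mu(R_{j+l})\le C2^{-j-l}M_k$, H\"older's inequality and \eqref{negE} give
\[
2^{-jq}\mathcal E_j^-\le C2^{-jq/2}M_k+C\kappa_kM_k^{1-q}\sum_{l\ge0}2^{-l(1-q)}b_{j,l}^q.
\]
For fixed $l$ the sets $R_{j+l}$ are disjoint, so $\sum_{j\ge k}b_{j,l}\le C\kappa_kM_k$ by \eqref{bad}. By H\"older's inequality in $j$, for every $m\ge1$,
\begin{equation}\label{block0}
\sum_{j=k}^{k+m-1}2^{-jq}\mathcal E_j^-\le C\big(2^{-kq/2}+\kappa_k^p\,m^{2-p}\big)M_k.
\end{equation}
Together with \eqref{loss}, this yields our main estimate
\begin{equation}\label{block}
M_k-M_{k+m}\le C'2^{-kq}+C_1\big(2^{-kq/2}+\kappa_k^p\,m^{2-p}\big)M_k.
\end{equation}
We will deduce that $M_k\le C'2^{-kq}$ for large $k$. Then \eqref{block0} with $m=1$ shows that $\mathcal E_k^-$ is bounded, as required.

In case (a), apply \eqref{block} to the pairs $(j,j)$ in place of $(k,m)$, for $j=k,2k,4k,\dots$, and sum:
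\[
M_k\le C'2^{-kq}+CM_k\sum_{j=k,2k,4k,\dots}\big(2^{-jq/2}+\kappa_j^p\,j^{2-p}\big).
\]
The last sum tends to $0$ as $k\to\infty$, by \eqref{test} and
\[
\omega(2^{j/2})^pj^{2-p}\le C\int_{2^{j/4}}^{2^{j/2}}\frac{\omega(t)^p}{(\log t)^{p-1}}\frac{dt}t.
\]
So the last term can be absorbed into the left-hand side.

In case (b), let $m$ be the largest integer with $C_1(2\kappa)^pm^{2-p}\le\frac14$. As $\kappa$ is small, $mq\ge2$ and $1/m\le C\kappa^{p/(2-p)}$. We may thus assume $u\in W^{1,1+1/m}_{\loc}$, so that $2^{j/m}M_j\to0$ by \eqref{tail}. For large $k$, \eqref{block} gives $M_k\le2M_{k+m}+C'2^{-kq}$. Iterating,
\[
M_k\le2^iM_{k+im}+C'2^{-kq}\sum_{l=0}^{i-1}2^{l(1-mq)},
\]
and we conclude by letting $i\to\infty$.

\medskip\noindent\fbox{The case $p>2$, $n=2$.}
The function $v$ of \eqref{conj} has gradient in $JA(\Sigma)$, and this set satisfies \eqref{pair} with $\omega(t^{1/q})$ in place of $\omega(t)$. This substitution does not affect \eqref{test}, and $\frac{p'}{2-p'}=\frac p{p-2}$. The previous case applies to $v$, and so $u$ is classical.

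\medskip\noindent\fbox{The case $p>2$, $n\ge3$.}
Now $q>1$, and we work with $\tilde M_k\doteq\int_{\Omega_k}|\xi|^q\,d\mu$, which decreases to $0$. By \eqref{mass} and Jensen's inequality, $\tilde M_k\ge2^{kq}\mu(\Omega_k)$. This and \eqref{negE} give
\begin{equation}\label{hd}
\mathcal E_k^-\le C2^k\kappa_k\tilde M_k,\qquad\tilde M_k\le2\int_{\{|\xi|>2^{k-1}\}}|\xi|^q\,d\mu.
\end{equation}
Multiplying \eqref{tail} at level $j$ by $2^{j(q-1)}$ and summing, we get $\sum_{j\ge k}2^{jq}\mu(\Omega_j)\le C\tilde M_k$. On $R_j$ we use $|\xi|^q\le\eps^q2^{jq}+\eps^{-1}2^{-j}|\xi|^p$ with a small $\eps=\eps(n,p)$, and then \eqref{energy} at level $j+1$. The result is
\[
\tilde M_k-\tilde M_{k+m}\le C'2^{-k}+\Big(\frac14+C\sum_{j=k+1}^{k+m}\kappa_j\Big)\tilde M_k.
\]
In case (a), $\sum_j\kappa_j<\infty$ and we let $m\to\infty$. In case (b) we take $m\ge2$ comparable to $1/\kappa$, such that the bracket is at most $\frac12$ for large $k$. Then $2^{j/m}\tilde M_j\to0$ by \eqref{hd}, and we iterate as above. In both cases $\tilde M_k\le C'2^{-k}$ for large $k$, and $\mathcal E_k^-$ is bounded by \eqref{hd}.
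\end{proof}

\section{Convex integration: plan of the proofs of Theorems \ref{trays} and \ref{tborder}}\label{sec:out}

Following \cite{CT}, we read \eqref{conj} as a differential inclusion for $w=(u,v)$. We denote by $X=(\xi,\eta)$ the $2\times2$ matrix with rows $\xi$ and $J\eta$. Then $\det X=\xi\cdot\eta$, and \eqref{conj} becomes
\[
Dw\in K_p\doteq\{(\xi,A(\xi)):\xi\in\R^2\}.
\]
We solve this inclusion in suitable subsets of $K_p$ by means of D. Faraco's staircase laminates \cite{Fa}, in the following form.

\begin{definition}\label{stair}
Let $K\subset K_p$ be closed, $V\subset\R^{2\times2}$ be open and $r\ge1$. A \emph{staircase} starting at $X_0\in\R^{2\times2}$ consists of matrices $P_k\in K$, $X_{k+1}\in V$ and numbers $d_k>0$, for $k\ge0$, such that
\[
X_{k+1}=X_k+d_k(X_k-P_k),\qquad\rank(X_k-P_k)=1.
\]
Its \emph{laminate} is $\nu\doteq\sum_k(m_k-m_{k+1})\delta_{P_k}$, where $m_k\doteq\prod_{j<k}(1+d_j)^{-1}$. The staircase is \emph{$r$-admissible} if $m_k(1+|X_k|)\to0$ and
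\[
\int|P|\,d\nu(P)<\infty,\qquad[\nu]_r\doteq\sup_{t>0}t^r\nu(\{|\xi|>t\})<\infty,\qquad\int|\xi|^p\,d\nu=\infty.
\]
\end{definition}

Since $m_kX_k=m_{k+1}X_{k+1}+(m_k-m_{k+1})P_k$, the laminate of an admissible staircase is a probability measure with barycenter $X_0$. Admissibility is preserved if we delete finitely many initial steps, or if we move $X_0$ within the open segment between $P_0$ and $X_1$.

\begin{prop}\label{ci}
Assume that $V\ne\emptyset$ and that an $r$-admissible staircase starts at every point of $V$. Then for every bounded open $\Omega\subset\R^2$ there is $w=(u,v)\in W^{1,1}(\Omega,\R^2)\cap C(\overline\Omega,\R^2)$, affine on $\partial\Omega$, such that $Dw\in K$ a.e., $Du\in L^{r,\infty}(\Omega)$ and \eqref{nowhere} holds.
\end{prop}

The idea of restarting a staircase on the error set comes from \cite[Section 4]{KMSX}, and was adapted to open sets $V$ in \cite{BKMSV}. We include a proof in Section \ref{sec:ind}, because we need \eqref{nowhere} and the endpoint $r=1$, and we assume no uniform bounds in $V$.

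The main task is to find the staircases. Those of \cite{CT} are modelled on diagonal matrices, where $\xi$ has to take opposite directions, so we need different ones. In Section \ref{sec:rays} we obtain a self-similar staircase with infinitesimal steps from the maximization problem \eqref{defr}. To get an open set of starting points, we treat the step lengths as controls and stabilize this staircase by a linear feedback. In Section \ref{sec:border} we build staircases of another kind, in which the two directions rotate slowly towards the coordinate axes.

\section{Staircases with two directions}\label{sec:rays}

In this section $\ee_1,\ee_2$ are as in Theorem \ref{trays}, $r\doteq r(p,\kappa)$ and
\[
K\doteq\{(t\ee_i,t^q\ee_i):t\ge0,\ i=1,2\},\qquad S(\xi,\eta)\doteq(\xi,q\eta).
\]
The dilations $e^{\sigma S}$, $\sigma\in\R$, preserve $K$ and the rank of matrices.

\subsection{The self-similar configuration}

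\begin{lemma}\label{corner}
There are $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=r$, points $P_i^*=(\xi_i,\eta_i)=(t_i\ee_i,t_i^q\ee_i)$ with $t_i>0$, and a matrix $X^*=(E,F)$ with $E\cdot F<0$, such that
\begin{equation}\label{self}
\sum_{i=1}^2\lambda_i(X^*-P_i^*)=SX^*,\qquad\det(X^*-P_1^*)=\det(X^*-P_2^*)=0,
\end{equation}
and
\begin{equation}\label{nondeg}
E\cdot\eta_1-qF\cdot\xi_1\ne E\cdot\eta_2-qF\cdot\xi_2.
\end{equation}
\end{lemma}

\begin{proof}
For arbitrary $\lambda_i,t_i>0$ consider
\[
\mathcal H\doteq\gamma\Big(\sum_i\lambda_i\Big)\Big(\sum_i\lambda_it_i^p\Big)+\Big(\sum_i\lambda_i\xi_i\Big)\cdot\Big(\sum_i\lambda_i\eta_i\Big).
\]
Writing $t_1/t_2=e^{2z}$ and expanding, we find
\[
\mathcal H=(1+\gamma)\big(\lambda_1t_1^{p/2}-\lambda_2t_2^{p/2}\big)^2+2\lambda_1\lambda_2(t_1t_2)^{p/2}\big[\gamma(\cosh(pz)+1)+1-\kappa\cosh((p-2)z)\big].
\]
Thus $\mathcal H\ge0$ by \eqref{defr}. Let $z$ be a maximum point in \eqref{defr}, so that $z\ne0$, and choose
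\[
t_1\doteq e^z,\qquad t_2\doteq e^{-z},\qquad\lambda_i\doteq\frac{r\,t_i^{-p/2}}{t_1^{p/2}+t_2^{p/2}}.
\]
Then $\mathcal H=0$ and $\sum_i\lambda_i=\sum_i\lambda_it_i^p=r$. The numbers $\alpha\doteq r-1$, $\beta\doteq r-q$ and $\eps\doteq p-r$ are positive. By \eqref{defr} we have $r\eps=q/(1+\gamma)$, hence $\alpha\beta=q-r\eps=\gamma r\eps$. Define
\[
E\doteq\frac1\alpha\sum_i\lambda_i\xi_i,\qquad F\doteq\frac1\beta\sum_i\lambda_i\eta_i.
\]
This gives the first identity in \eqref{self}, and $\mathcal H=0$ reads $E\cdot F=-r/\eps$. As we are at a minimum point of $\mathcal H$, its derivatives in $\lambda_i$ and $t_i$ vanish:
\[
\gamma r(1+t_i^p)+\beta F\cdot\xi_i+\alpha E\cdot\eta_i=0,\qquad\gamma rp\,t_i^p+\beta F\cdot\xi_i+q\alpha E\cdot\eta_i=0.
\]
Solving this system,
\[
E\cdot\eta_i=\frac{\beta(1-qt_i^p)}{\eps(q-1)},\qquad F\cdot\xi_i=\frac{\alpha(t_i^p-q)}{\eps(q-1)}.
\]
Since $\alpha-q\beta=\eps(q-1)$ and $\beta-q\alpha=-r(q-1)$, the sum of these two numbers is $t_i^p+E\cdot F$. This means that $\det(X^*-P_i^*)=0$. Finally, $E\cdot\eta_i-qF\cdot\xi_i$ is an affine function of $t_i^p$ with slope $-\frac{q(\alpha+\beta)}{\eps(q-1)}\neq0$, and \eqref{nondeg} follows from $t_1\neq t_2$.
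\end{proof}

\subsection{Stabilization}

We use the following consequence of the Hautus lemma and of the pole-shifting theorem \cite[Sections 3.3 and 5.1]{So}. Let $\mathcal L\in\R^{d\times d}$ and $\mathcal N\in\R^{d\times m}$, and assume that no complex left eigenvector of $\mathcal L$ annihilates the range of $\mathcal N$. Then there is $\mathcal K\in\R^{m\times d}$ such that all eigenvalues of $\mathcal L+\mathcal N\mathcal K$ have negative real part.

\begin{lemma}\label{stable}
Near $X^*$ there are smooth maps $\Pi_i$ with values in $K$ and smooth functions $\ell_i$, $i=1,2$, such that $\Pi_i(X^*)=P_i^*$, $\ell_i(X^*)=\lambda_i$, $\det(X-\Pi_i(X))=0$, and the following holds. The vector field
\[
G(X)\doteq\sum_{i=1}^2\ell_i(X)\big(X-\Pi_i(X)\big)-SX
\]
vanishes at $X^*$, and all eigenvalues of $DG(X^*)$ have negative real part.
\end{lemma}

\begin{proof}
Consider the non-degenerate bilinear form $\langle(\xi,\eta),(\xi',\eta')\rangle\doteq\xi\cdot\eta'+\xi'\cdot\eta$, extended bilinearly to $\mathbb C^4$. It satisfies
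\begin{equation}\label{adj}
\langle X,X\rangle=2\det X,\qquad\langle SX,Y\rangle+\langle X,SY\rangle=p\langle X,Y\rangle.
\end{equation}
Let $N_i\doteq P_i^*-X^*$ and $\Delta\doteq(\xi_1-\xi_2)\cdot(\eta_1-\eta_2)>0$. By \eqref{self} and \eqref{adj},
\[
\langle N_i,N_i\rangle=\langle N_i,SN_i\rangle=0,\qquad\langle N_1,N_2\rangle=-\Delta,\qquad SX^*=-\lambda_1N_1-\lambda_2N_2.
\]
Hence $\langle N_i,SP_i^*\rangle=\langle N_i,SX^*\rangle=\lambda_{3-i}\Delta\ne0$. By the implicit function theorem, we can solve $\det(X-e^{\sigma S}P_i^*)=0$ for $\sigma=\sigma_i(X)$ near $0$. The map $\Pi_i(X)\doteq e^{\sigma_i(X)S}P_i^*$ satisfies
\[
D\Pi_i(X^*)Z=\frac{\langle N_i,Z\rangle}{\lambda_{3-i}\Delta}\,SP_i^*.
\]
For affine functions $\ell_i$ with $\ell_i(X^*)=\lambda_i$, we have $G(X^*)=0$ and
\[
DG(X^*)Z=\mathcal LZ-\sum_i(D\ell_i\,Z)N_i,\qquad\mathcal L\doteq r-S-\sum_i\lambda_iD\Pi_i(X^*).
\]
It remains to show that no left eigenvector $\langle Y,\cdot\rangle$ of $\mathcal L$, $Y\in\mathbb C^4\setminus\{0\}$, vanishes on $N_1$ and $N_2$.

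Suppose that such a $Y$ exists. Then $\langle Y,SX^*\rangle=0$. With $c_i\doteq\langle Y,SP_i^*\rangle/(\lambda_{3-i}\Delta)$, the eigenvalue equation and \eqref{adj} give, for some $\zeta\in\mathbb C$,
\[
(S-\zeta)Y=\lambda_1c_1N_1+\lambda_2c_2N_2.
\]
Pairing with $N_1$ we get $\langle SY,N_1\rangle=-\lambda_2c_2\Delta$. On the other hand,
\[
\langle SY,N_1\rangle=-\langle Y,SN_1\rangle=-\langle Y,SP_1^*\rangle=-\lambda_2c_1\Delta.
\]
So $c_1=c_2$ and $(S-\zeta)Y=-c_1SX^*$.

If $c_1=0$, then $Y$ is an eigenvector of $S$, and since $q\neq1$ it has the form $(y,0)$ or $(0,y)$. Now $c_1=c_2=0$ means $y\cdot\ee_1=y\cdot\ee_2=0$, so $Y=0$, a contradiction. If $c_1\neq0$, then $Y=(y_1E,y_2F)$ with $y_1,y_2\ne0$, because $E,F\neq0$. From $\langle Y,SX^*\rangle=0$ and $E\cdot F\ne0$ we get $y_2=-qy_1$. But then $\langle Y,P_1^*-P_2^*\rangle=\langle Y,N_1-N_2\rangle=0$ contradicts \eqref{nondeg}.
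\end{proof}

\subsection{Construction of the staircases}

\begin{prop}\label{prays}
There is a non-empty open set $V$ such that an $r$-admissible staircase starts at every point of $V$.
\end{prop}

\begin{proof}
By Lemma \ref{stable}, there are a scalar product $(\cdot,\cdot)$ with norm $\|\cdot\|$, an open ball $W$ centered at $X^*$ for this norm, and $c>0$, such that $(G(Y),Y-X^*)\le-2c\|Y-X^*\|^2$ in $W$. We take $W$ so small that, on the closed ball of twice the radius, $\Pi_i$ is defined, $\ell_i>0$ and $\det<0$. As $\det\ge0$ on $K$, the matrices $Y-\Pi_i(Y)$ have rank one there. For $Y\in W$ and small $h>0$ let
\[
Y'\doteq Y+h\ell_1(Y)(Y-\Pi_1(Y)),\qquad Y''\doteq Y'+h\ell_2(Y')(Y'-\Pi_2(Y')),\qquad T_hY\doteq e^{-hS}Y''.
\]
Then $T_hY=Y+hG(Y)+O(h^2)$, and therefore
\begin{equation}\label{contr}
\|T_hY-X^*\|\le(1-ch)\|Y-X^*\|+Ch^2.
\end{equation}

Let $V\doteq\bigcup_{\sigma\in\R}e^{\sigma S}W$. By dilation invariance, it suffices to start from a point $Y_0\in W$. Set $h_k\doteq1/(k+k_0)$, $Y_{k+1}\doteq T_{h_k}Y_k$ and $\delta_k\doteq\|Y_k-X^*\|$. By \eqref{contr} and induction, $\delta_k\le\max\{\delta_0,Ch_0/c\}$. So if $k_0$ is large, all $Y_k$ and $Y_k'$ lie in $W$. Summing \eqref{contr}, we also get $\sum_kh_k\delta_k<\infty$. With $\sigma_k\doteq\sum_{j<k}h_j$, the matrices
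\[
X_{2k}\doteq e^{\sigma_kS}Y_k,\quad P_{2k}\doteq e^{\sigma_kS}\Pi_1(Y_k),\quad X_{2k+1}\doteq e^{\sigma_kS}Y_k',\quad P_{2k+1}\doteq e^{\sigma_kS}\Pi_2(Y_k')
\]
form a staircase with $d_{2k}=h_k\ell_1(Y_k)$ and $d_{2k+1}=h_k\ell_2(Y_k')$. We have $\sigma_k=\log(k+1)+O(1)$ and
\[
-\log m_{2k}=\sum_{j<k}h_j\big(\lambda_1+\lambda_2+O(\delta_j+h_j)\big)=r\sigma_k+O(1).
\]
Thus, for $k\geq1$ and up to factors independent of $k$, $m_k$ is of size $k^{-r}$, the weight $m_k-m_{k+1}=d_km_{k+1}$ is of size $k^{-r-1}$, and the first row of $P_k$ is of size $k$. Moreover $|X_k|+|P_k|\le Ck^{p_0}$. Since $p_0<r<p$, the staircase is $r$-admissible.
\end{proof}

\section{Staircases approaching the right angle}\label{sec:border}

In this section $p<2$, so that $q<1$. We assume that $\omega$ satisfies \eqref{slow}, violates \eqref{test}, and tends to $0$ at infinity.

\subsection{Regularization of $\omega$}

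\begin{lemma}\label{phi}
There is a smooth $\varphi:[1,\infty)\to(0,\infty)$ such that $\varphi$ and $a\doteq-\varphi'$ satisfy, for some $C>0$,
\[
\varphi(\tau)\le C\omega(e^\tau),\qquad0<a\le\frac{C\varphi}\tau,\qquad0<-a'\le\frac{Ca}\tau,\qquad\int_1^\infty\varphi\,a^q\,d\tau=\infty.
\]
\end{lemma}

\begin{proof}
Let $\omega_i\doteq\omega(e^{2^i})$, so that $c_0\omega_i\le\omega_{i+1}\le\omega_i$. Choose $N$ with $2^Nc_0\ge2$ and set
\[
\varphi(\tau)\doteq\sum_{i\ge0}(\omega_i-\omega_{i+1})(1+2^{-i}\tau)^{-N}.
\]
The bounds on $a$ and $a'$ hold term by term. Let $2^j\le\tau<2^{j+1}$. The terms with $i\ge j$ have sum between $3^{-N}\omega_j$ and $\omega_j$. The others have sum at most $\omega_j\sum_{i<j}(2^Nc_0)^{i-j}\le\omega_j$. Hence $\varphi(\tau)$ is comparable to $\omega(e^\tau)$, and the failure of \eqref{test} means that $\sum_j2^{j(1-q)}\varphi(2^j)^p=\infty$.

As $\varphi$ and $a$ are decreasing,
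\[
\varphi(2^i)^{p/q}-\varphi(2^{i+1})^{p/q}\le\frac pq\,2^i\varphi(2^i)^{1/q}a(2^i).
\]
We sum over $i\ge j$ and use the subadditivity of $t\mapsto t^q$ to get $\varphi(2^j)^p\le C\sum_{i\ge j}2^{iq}\varphi(2^i)a(2^i)^q$. Multiplying by $2^{j(1-q)}$ and summing in $j$, we conclude that $\sum_i2^i\varphi(2^i)a(2^i)^q=\infty$. Since $\varphi a^q$ is decreasing, its integral diverges.
\end{proof}

\subsection{Choice of the coordinates}

Fix $\delta>0$ and $\Theta>0$ with
\[
1+\delta<2^q<2(1-\delta),\qquad1+2^{-q}(\Theta+1)\le\Theta-1.
\]
Then fix $c_1>0$ such that $2c_1\le\frac12(2\rho-2^q)^{1/q}\le\frac1{2c_1}$ whenever $|\rho-1|\le\delta$. These constants depend only on $p$. By \eqref{slow}, $\omega(e^\tau)\le C\omega(3^{\tau/c_1})$. After multiplying $\varphi$ by a small number, we may thus assume that
\begin{equation}\label{small}
C_p\,\varphi(\tau)\le\omega(3^{\tau/c_1}),
\end{equation}
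where $C_p$ is a constant depending only on $p$ which appears below. Since $\varphi$ is strictly decreasing, the formula
\[
X(s,\tau,\rho,\theta)\doteq\Big(s\,\big(1,\varphi(\tau)\big),\ \big(s\,a(\tau)\big)^q\big(-\theta\varphi(\tau),\rho\big)\Big),\qquad s>0,\ \tau>1,\ \rho,\theta\in\R,
\]
defines coordinates on an open subset of $\R^{2\times2}$. Given a large $\tau_*$, let $V$ be the non-empty open set
\[
V\doteq\big\{X(s,\tau,\rho,\theta):\ \tau>\tau_*,\ \ 1<s<3^{\tau/c_1},\ \ |\rho-1|<\delta,\ \ 0<\theta<\Theta+1\big\}.
\]
Write $\xi=(\xi^1,\xi^2)$, and let $K$ be the closure of $\{(\xi,A(\xi)):\xi^1\ge-\omega(2|\xi|)|\xi|,\ \xi^2\ge0\}$. Since $\omega$ is non-increasing,
\begin{equation}\label{inK}
\xi^1\ge-\omega(|\xi|)|\xi|\quad\text{and}\quad\xi^2\ge0\qquad\text{on }K.
\end{equation}

\subsection{Construction of the staircases}

\begin{prop}\label{pborder}
If $\tau_*$ is large enough, a $1$-admissible staircase starts at every point of $V$.
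\end{prop}

\begin{proof}
Let $X=X(s,\tau,\rho,\theta)\in V$, and abbreviate $\varphi=\varphi(\tau)$, $a=a(\tau)$. The symbol $o(1)$ refers to $\tau\to\infty$, uniformly in the other coordinates. By Lemma \ref{phi}, $\varphi=o(1)$ and $a/\varphi=o(1)$. Moreover, a bounded increment of $\tau$ changes $\varphi$ and $a$ by factors $1+o(1)$.

\medskip\noindent\fbox{First splitting.}
Let $\bar\rho\doteq2\rho-2^q$. For $\bar\theta$ in a bounded interval, consider the point $P=(\xi,\eta)\in K_p$ given by
\[
\eta\doteq(sa)^q(-\bar\theta\varphi,\bar\rho),\qquad\xi=sab\,(-\bar\theta\varphi,\bar\rho),\qquad b\doteq|(\bar\theta\varphi,\bar\rho)|^{\frac1q-1}=\bar\rho^{\,\frac1q-1}+o(1).
\]
We compute
\[
\frac{\det(X-P)}{s(sa)^q\varphi}=(1+ab\bar\theta\varphi)(\bar\theta-\theta)+\Big(1-\frac a\varphi b\bar\rho\Big)(\rho-\bar\rho)=\bar\theta-\theta+\rho-\bar\rho+o(1).
\]
By the intermediate value theorem, this vanishes for some $\bar\theta=\theta-\rho+\bar\rho+o(1)$. For this choice $\xi^2>0$, $|\xi|\le s/2$ and $|\xi^1|\le C_p\varphi|\xi|$. In particular $P\neq X$. By \eqref{small}, $C_p\varphi\le\omega(s)\le\omega(2|\xi|)$, so $P\in K$.

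Set $\tilde X\doteq X+(X-P)$. Its first row is $\tilde s\,(1,\varphi(\tilde\tau))$, where
\[
\tilde s=s(2+ab\bar\theta\varphi),\qquad\varphi(\tilde\tau)=\frac{2\varphi-ab\bar\rho}{2+ab\bar\theta\varphi}=\varphi-\frac a2\big(\bar\rho^{1/q}+o(1)\big).
\]
Hence $\tilde\tau=\tau+\frac12\bar\rho^{1/q}+o(1)$. It follows that $c_1\le\tilde\tau-\tau\le1/c_1$ and $1<\tilde s<3s<3^{\tilde\tau/c_1}$. The remaining coordinates of $\tilde X$ are
\[
\tilde\rho=2^{-q}(2\rho-\bar\rho)+o(1)=1+o(1),\qquad\tilde\theta=2^{-q}(2\theta-\bar\theta)+o(1)=1+2^{-q}(\theta-\rho)+o(1).
\]
By the choice of $\delta$ and $\Theta$, we have $0<\tilde\theta<\Theta-1$. Thus $\tilde X\in V$.

\medskip\noindent\fbox{Second splitting.}
Let $\tilde P\in K$ be the point of $K_p$ with the same first row as $\tilde X$. Its second component is $\tilde s^{\,q}(1+o(1))(1,\varphi(\tilde\tau))$, so $\tilde X-\tilde P$ has rank one. Set
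\[
\hat X\doteq\tilde X+d(\tilde X-\tilde P),\qquad d\doteq(\Theta-\tilde\theta)\,\varphi(\tilde\tau)\,a(\tilde\tau)^q=o(1).
\]
Then $\hat X=X(\tilde s,\tilde\tau,1+o(1),\Theta+o(1))\in V$.

\medskip\noindent\fbox{Iteration.}
Alternating the two splittings, we obtain a staircase with $d_{2k}=1$. Let $s_k,\tau_k$ be the first two coordinates of $X_{2k}$. Since $c_1\le\tau_{k+1}-\tau_k\le1/c_1$, Lemma \ref{phi} gives
\[
\sum_ka(\tau_k)<\infty,\qquad\sum_kd_{2k+1}=\infty,\qquad d_{2k+1}\to0.
\]
By the first property, $s_k$ is comparable to $2^k$, and so are $|X_{2k}|$ and $|X_{2k+1}|$. By the second, $\pi_k\doteq\prod_{j<k}(1+d_{2j+1})^{-1}\to0$. As $m_{2k}=2^{-k}\pi_k$, we get $m_k(1+|X_k|)\to0$.

The point $P_{2k}$ has weight $2^{-k-1}\pi_k$, and its first row has length at most $C2^ka(\tau_k)$. The point $P_{2k+1}$ has weight $2^{-k-1}(\pi_k-\pi_{k+1})$, and its first row has length comparable to $2^k$. Hence $[\nu]_1\le\int|\xi|\,d\nu<\infty$, and $\int|P|\,d\nu<\infty$ because $q<1$. Finally, $2^{kq}\pi_{k+1}\to\infty$ by the third property, so that
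\[
\int|\xi|^p\,d\nu\ge c\sum_k2^{kq}\pi_{k+1}d_{2k+1}=\infty.\qedhere
\]
\end{proof}

\section{The inductive step and proofs of the main results}\label{sec:ind}

We first prove Proposition \ref{ci}, and we fix $K$, $V$, $r$ and $\Omega$ as in its statement. The building block is the usual roof construction, compare \cite[Lemma 2.1]{KMSX}. We arrange it so that the error gradients are close to one endpoint of the rank-one segment.

\begin{lemma}\label{roof}
Let $X=\theta Z+(1-\theta)X'$, with $\theta\in(0,1)$, $\rank(Z-X')=1$ and $X'\in V$. There are $X^+,X^-\in V$ with the following property. For every bounded open $O\subset\R^2$ and every $\eps>0$ there is a Lipschitz map $\phi:\R^2\to\R^2$, vanishing outside $O$, such that $\|\phi\|_\infty\le\eps$ and $X+D\phi$ equals $Z$, $X'$, $X^+$, $X^-$ on four disjoint open sets which fill $O$ up to a null set. The first set has measure $\theta|O|$, and the last two have measure at most $\eps|O|$.
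\end{lemma}

\begin{proof}
In suitable orthonormal coordinates, $Z-X'=z\otimes(1,0)$ for some $z\in\R^2$. Choose $\delta>0$ such that $X^\pm\doteq X'\pm z\otimes(0,\delta)\in V$, and let
\[
f_R(x)\doteq\min\big\{(1-\theta)x_1,\ 1-\theta x_1-\delta(|x_2|-R)_+\big\}.
\]
On the bounded polygon $T_R\doteq\{f_R>0\}$, the matrix $X+z\otimes Df_R$ takes only the four stated values. Since $\int_{T_R}\partial_1f_R\,dx=0$, the value $Z$ is taken on a set of measure $\theta|T_R|$. The values $X^\pm$ occur only in $T_R\cap\{|x_2|>R\}$, whose area does not depend on $R$, while $|T_R|\to\infty$ as $R\to\infty$. Fix a large $R$. By Vitali's theorem we fill $O$, up to a null set, with small disjoint homothetic copies of $T_R$, and we let $\phi$ be the corresponding rescaling of $zf_R$ on each of them.
\end{proof}

A \emph{subsolution} is a Lipschitz map $w=(u,v):\R^2\to\R^2$, together with finitely many disjoint open sets $O_i$ which fill $\Omega$ up to a null set, and $r$-admissible staircases attached to them. We require that, on $O_i$, $Dw$ equals the starting point $X^i$ of the attached staircase. If $\nu_i$ is the laminate of this staircase, we set
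\[
\nu_w\doteq\sum_i|O_i|\,\nu_i,\qquad\mathcal D(w)\doteq\sum_i|O_i|\int|P-X^i|\,d\nu_i(P).
\]

\begin{prop}\label{induc}
Let $w$ be a subsolution, $B\subset\Omega$ a ball and $\eps>0$. There is a subsolution $w'=(u',v')$ such that
\begin{itemize}
\item[(1)] $w'=w$ outside $\Omega$ and $\|w'-w\|_\infty\le\eps$;
\item[(2)] $[\nu_{w'}]_r\le[\nu_w]_r+\eps$;
\item[(3)] $\|Dw'-Dw\|_{L^1(\Omega)}\le\mathcal D(w)+\eps$ and $\mathcal D(w')\le\eps$;
\item[(4)] $\int_B|Du'|^p\,dx>1/\eps$.
\end{itemize}
\end{prop}

\begin{proof}
After cutting the sets $O_i$ along $\partial B$, we may assume that one of them is non-empty and contained in $B$. We modify $w$ separately on each $O=O_i$, whose staircase we denote as in Definition \ref{stair}. Three parameters will be chosen in this order: $N$ large, $\vartheta$ small and $\eps'$ small.

For $k<N$ let $Z_k\doteq P_k+\vartheta(X_{k+1}-P_k)$. If $\vartheta$ is small, then $X_k=\theta_kZ_k+(1-\theta_k)X_{k+1}$ with $\theta_k\in(0,1)$. Apply Lemma \ref{roof} with tolerance $\eps'$ to this splitting, first for $k=0$ on $O$, then for $k=1$ on the set where the gradient has become $X_1$, and so on up to $k=N-1$. This defines $w'$ on $O$.

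Let $\nu^{(k)}$ be the laminate of the tail of the staircase which starts at $X_k$. To the set with gradient $X_N$ we attach the tail starting at $X_N$. To the set with gradient $Z_k$ we attach the tail starting at $X_k$, with $X_k$ moved to $Z_k$; its laminate is $(1-\vartheta)\delta_{P_k}+\vartheta\nu^{(k+1)}$. The $2N$ error matrices lie in $V$ and do not depend on $\eps'$, and to each of them we attach a fixed admissible staircase. So $w'$ is a subsolution, and (1) holds for small $\eps'$. The identity
\[
\nu^{(k)}=\theta_k\big((1-\vartheta)\delta_{P_k}+\vartheta\nu^{(k+1)}\big)+(1-\theta_k)\nu^{(k+1)}
\]
shows that $\nu_{w'}$ is at most $\nu_w$ plus the contribution of the error sets. This gives (2) for small $\eps'$.

Now let $\eps'\to0$ and then $\vartheta\to0$. The averages over $O$ of $|Dw'-Dw|$ and of $|Du'|^p$ converge to the integrals of $|X-X_0|$ and of $|\xi|^p$ with respect to
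\[
\sum_{k<N}(m_k-m_{k+1})\delta_{P_k}+m_N\delta_{X_N}.
\]
Since $X_N$ is the barycenter of $\nu^{(N)}$, the first integral is at most $\int|P-X_0|\,d\nu$. The second one tends to infinity with $N$. Finally, the contribution of $O$ to $\mathcal D(w')$ converges to
\[
|O|\,m_N\int|P-X_N|\,d\nu^{(N)}\le2|O|\sum_{k\ge N}(m_k-m_{k+1})|P_k|,
\]
which tends to $0$ as $N\to\infty$. This proves (3) and (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ci}]
Let $w_0(x)\doteq Xx$ with $X\in V$. Choose balls $B_j\subset\Omega$, $j\ge1$, such that every ball in $\Omega$ contains $B_j$ for infinitely many $j$. Let $w_j=(u_j,v_j)$ be obtained from $w_{j-1}$ by Proposition \ref{induc}, with the ball $B_j$ and a number $\eps_j\le2^{-j}$. The energy is lower semicontinuous under uniform convergence. We can therefore choose $\eps_{j+1}\le\eps_j/2$ so small that $\int_{B_j}|Du|^p\,dx>2^j$ for every $u\in W^{1,1}(\Omega)$ with $\|u-u_j\|_\infty\le2\eps_{j+1}$.

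By (1) and (3), $w_j$ converges uniformly and in $W^{1,1}(\Omega,\R^2)$ to a map $w=(u,v)$, which equals $w_0$ on $\partial\Omega$. Our choice of $\eps_j$ gives \eqref{nowhere}. Since $\int_\Omega\dist(Dw_j,K)\,dx\le\mathcal D(w_j)\to0$, we have $Dw\in K$ a.e. Finally, for $t>0$,
\[
|\Omega\cap\{|Du_j|>2t\}|\le\nu_{w_j}(\{|\xi|>t\})+\frac{\mathcal D(w_j)}t\le\frac{[\nu_{w_0}]_r+1}{t^r}+\frac{\eps_j}t.
\]
Letting $j\to\infty$, we obtain $Du\in L^{r,\infty}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trays}]
Combine Propositions \ref{prays} and \ref{ci}. The resulting map $w=(u,v)$ satisfies \eqref{conj}, so $u$ is a very weak solution with the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tborder}]
If $\kappa\doteq\frac12\inf\omega>0$, apply Theorem \ref{trays} with $\ee_1=(1,0)$ and $\ee_2=(-\kappa,\sqrt{1-\kappa^2})$. Assume then that $\omega$ tends to $0$. For $p<2$, the result follows from Propositions \ref{pborder} and \ref{ci} and from \eqref{inK}.

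For $p>2$, apply these two propositions in $J\Omega$, with exponent $p'$ and with $\omega(t^{p'-1})$ in place of $\omega(t)$. This function still satisfies \eqref{slow} and violates \eqref{test}. Let $(\tilde u,\tilde v)$ be the resulting map, and set $u(x)\doteq\tilde v(Jx)$. By the discussion following \eqref{conj}, $u\in W^{1,p-1}(\Omega)$ is a very weak solution of \eqref{plap}, and
\[
Du(x)=\big(|D\tilde u|^{p'-2}D\tilde u\big)(Jx).
\]
Thus $u$ inherits \eqref{nowhere} and the two one-sided bounds from $\tilde u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The equation is invariant under rotations, and a planar solution extends to a solution in $\R^n$ which is constant in the remaining variables.

(i) If $\kappa_\Gamma\le0$, the set $\Sigma\doteq\{\dist(\cdot,\Gamma)\le L\}$ satisfies \eqref{pair} with $\omega(t)=\min\{1,3L/t\}$, and Theorem \ref{treg} applies for all $n$ and $p$. If $0<\kappa_\Gamma<1$, we use Theorem \ref{trays}. If $\kappa_\Gamma=1$, then $\Gamma$ contains a line, and we use the solution of \cite[Theorem 1.2]{CT} recalled in the introduction.

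(ii) The set $\{\xi:\xi^i\ge-\omega(|\xi|)|\xi|\text{ for all }i\}$ satisfies \eqref{pair} with $\min\{1,2\sqrt n\,\omega\}$ in place of $\omega$. The claim follows from Theorems \ref{treg} and \ref{tborder}.

(iii) The second and third inequalities follow from Theorem \ref{trays} and Theorem \ref{treg}(b). For the first one, write $\kappa=\kappa_\Gamma$ and choose $z>0$ with $\kappa\cosh((p-2)z)=2$. Then $e^{|p-2|z}\le4/\kappa$, so \eqref{defr} gives $\frac12(\kappa/4)^{p/|p-2|}\le\gamma\le1$. Moreover, $r=r(p,\kappa)$ satisfies
\[
p\,(r-p_0)\ge(r-1)(r-q)=\frac{q\gamma}{1+\gamma}\ge\frac{q\gamma}2.\qedhere
\]
\end{proof}

\end{document}
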